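\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Whitney problems in Banach spaces]{The Brenner--Hochster--Koll\'ar and Whitney Problems for Functions and Jets with Values in a Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

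\section{Introduction}

Fefferman and Luli \cite{FL}, extending work of Fefferman and Koll\'ar \cite{FK} on continuous functions, solved the finite-dimensional case of the following problem.

\begin{problem}[The Brenner--Hochster--Koll\'ar Problem in a Banach Space]\label{prob}
Let $Y$ be a real Banach space, and let $X$ be $C^m(\R^n,Y)$ or $C^{m,\omega}(\R^n,Y)$. At each point $x$ of a set $E\subset\R^n$ we are given a linear map $f(x)$ defined on $Y$ and a vector $\phi(x)$ in its target. When does some $F\in X$ satisfy
\begin{equation}\label{eqn}
f(x)F(x)=\phi(x)\quad\text{for all }x\in E?
\end{equation}
\end{problem}

For $Y=\R^d$ their answer rests on two theorems. The first is a finiteness principle, in the sense of Brudnyi and Shvartsman \cite{BS}: a Whitney $\omega$-convex problem for $C^{m,\omega}$ can be solved on $E$ if it can be solved, with a uniform bound, on all subsets of at most $k^\#$ points. The second says that a bundle of jets has a $C^m$ section if it equals its Glaeser refinement and has no empty fiber. Both are reduced to Fefferman's scalar theorems \cite{F1,F2} in $n+d$ variables, so all constants depend on $d$.

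The same dependence occurs in the later theorems on convex constraints of Fefferman--Israel--Luli \cite{FIL} and Jiang--Luli--O'Neill \cite{JLO1,JLO2}. For Lipschitz maps it has been removed. Fefferman and Shvartsman \cite{FS} proved that Lipschitz selection of compact convex sets of dimension at most $\ell$, in any Banach space and over any metric space, obeys a finiteness principle with the optimal constant $k^\#=2^{\ell+1}$.

In this paper we remove the dimension of $Y$ from both theorems of \cite{FL}, for every $m$. The only quantity that matters is the number of degrees of freedom left at a single point. We also allow constraints that are not symmetric. To state the results we need some definitions.

Fix $m\ge0$ and $n\ge1$. Let $\cP$ be the space of real polynomials of degree at most $m$ on $\R^n$, let $D=\dim\cP$, and put $\cP(Y)=\cP\otimes Y$. We write $J_xF$ for the Taylor polynomial of order $m$ at $x$. The product $Q\odot_xP=J_x(QP)$ makes $\cP$ a ring $\mathcal R_x$, and $\cP(Y)$ an $\mathcal R_x$-module.

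A \underline{modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,1]$ such that $\omega(t)/t$ is nonincreasing and $\omega(1)=1$. It is \underline{regular} if $\omega(0+)=0$. For $P\in\cP(Y)$ put
\[
|P|_{x,\delta}=\max_{|\alpha|\le m}\frac{\|\partial^\alpha P(x)\|}{\omega(\delta)\delta^{m-|\alpha|}}.
\]
A \underline{constraint} at $x$, with Whitney constant $A\ge1$, is a family of closed convex sets $\Gamma(x,M)\subset\cP(Y)$, increasing with $M>0$, with the following property.
\begin{itemize}
\item[(W)] Let $0<\delta\le1$, and let $P_0,P_1\in\Gamma(x,M)$ with $|P_1-P_0|_{x,\delta}\le M$. Let $Q\in\cP$ satisfy $0\le Q(x)\le1$ and $|\partial^\alpha Q(x)|\le\delta^{-|\alpha|}$ for $|\alpha|\le m$. Then
\[
P_0+Q\odot_x(P_1-P_0)\in\Gamma(x,AM).
\]
\end{itemize}
The constraint has \underline{rank} at most $\ell$ if there are an ideal $I(x)\subset\mathcal R_x$ and an affine subspace $\cL(x)\subset\cP(Y)$ of dimension at most $\ell$ such that
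\[
\Gamma(x,M)+I(x)\otimes Y=\Gamma(x,M)\subset\cL(x)+I(x)\otimes Y\quad\text{for all }M.
\]
It has \underline{dimension} at most $\ell$ if this holds with $I(x)=0$. There are two basic examples.
\begin{itemize}
\item If $\sigma(x)$ is Whitney $\omega$-convex with constant $A$ in the sense of \cite{FL}, then $P_x+M\sigma(x)$ is a constraint of dimension $\dim\sigma(x)$, with Whitney constant $2A+1$.
\item If $\cK(x)\subset Y$ is closed and convex, then $\{P:P(x)\in\cK(x)\}$ is a constraint of rank at most $\dim\cK(x)$, with $A=1$. Here $I(x)$ is the maximal ideal.
\end{itemize}

\begin{thm}\label{T1}
Let $Y$ be a Banach space, $\omega$ a regular modulus, and $E\subset\R^n$ any set. At each $x\in E$ let a constraint of rank at most $\ell$ and Whitney constant $A$ be given. Put $\kappa=D^3\,2^{D+3}$ and
\[
k^\#=\begin{cases}2^{\ell+1}&\text{if all the constraints have dimension at most $\ell$},\\
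2^{(\ell+1)\kappa}&\text{in general}.\end{cases}
\]
Suppose that for each $S\subset E$ with $\#S\le k^\#$ there is $F^S\in C^{m,\omega}(\R^n,Y)$ of norm at most $M$ such that $J_xF^S\in\Gamma(x,M)$ for $x\in S$.

Then there is $F\in C^{m,\omega}(\R^n,Y)$ of norm at most $CM$ such that $J_xF\in\Gamma(x,CM)$ for all $x\in E$. The constant $C$ depends only on $m,n,\ell,A$.
\end{thm}

Theorem 1 of \cite{FL} is the first example with $Y=\R^d$ and $\ell=dD$. The second example extends the $C^{m,1}$ selection theorem of \cite{FIL} to all Banach spaces and all regular moduli. For domains in $\R^n$, it also extends the finiteness principle of \cite{FS} to all orders of smoothness.

We turn to $C^m$. Let $E$ be compact. A \underline{bundle} $\cH=(H(x))_{x\in E}$ is a family of subsets of $\cP(Y)$, each either empty or a coset of an $\mathcal R_x$-submodule $\vec I(x)$. It has rank at most $\ell$ if each $\vec I(x)$ contains, with codimension at most $\ell$, a submodule $I(x)\otimes Y$ with $I(x)$ an ideal. A \underline{section} is a function $F\in C^m(\R^n,Y)$ with $J_xF\in H(x)$ on $E$.

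Given an integer $k^\#$, the \underline{Glaeser refinement} of $\cH$ keeps those $P\in H(x)$ with the following property. For each $\eps>0$ there is $\delta>0$ such that, whenever $S\subset E\cap B(x,\delta)$ and $\#S\le k^\#$, one can choose $P^y\in H(y)$ for $y\in S\cup\{x\}$ with $P^x=P$ and
\[
\|\partial^\alpha(P^y-P^z)(y)\|\le\eps|y-z|^{m-|\alpha|}\qquad(y\ne z,\ |\alpha|\le m).
\]

\begin{thm}\label{T2}
There are integers $k^\#$ and $l_*$, depending only on $m,n,\ell$, such that the following holds for every Banach space $Y$ and every bundle $\cH$ of rank at most $\ell$.
\begin{enumerate}
\item[(a)] If $\cH$ equals its Glaeser refinement and has no empty fiber, then it has a section.
\item[(b)] The iterated Glaeser refinements of $\cH$ are constant from the $l_*$-th on, and $\cH$ has a section if and only if that refinement has no empty fiber.
\end{enumerate}
Both $l_*$ and $\log k^\#$ are at most $C(m,n)(\ell+1)$.
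\end{thm}

How large must $k^\#$ be in Theorem \ref{T1}? For $C^{m,1}$ selection in $\R^d$, the number $2^{dD}$ suffices \cite{JLO1}. One might therefore expect $2^{(\ell+1)D}$ to suffice for sets $\cK(x)$ of dimension $\ell$, as it does when $m=0$. This is false.

\begin{thm}\label{T3}
Let $\omega(t)=\min(t,1)$.
\begin{enumerate}
\item[(a)] If $m=0$ or $n\ge2$, the number $2^{\ell+1}$ in Theorem \ref{T1} cannot be lowered.
\item[(b)] Let $m\ge1$, $n\ge2$ and $p=\binom{m+n-2}{m}$. Even for constraints $F(x)\in\cK(x)$, with $\cK(x)$ an affine subspace of dimension at most $\ell$ in a Euclidean space, Theorem \ref{T1} requires $k^\#\ge2^{\ell\,2^{p-1}+1}$.
\end{enumerate}
\end{thm}

In particular, the bound on the rank cannot be dropped. For fixed $m\ge1$ and $n\ge2$, the best finiteness constant for rank $\ell$ has logarithm comparable to $\ell+1$. For fixed $m,\ell\ge1$ it is doubly exponential in $D$:
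\[
\log_2\log_2k^\#=(1+o(1))D\qquad\text{as }n\to\infty,
\]
because $p/D\to1$. We do not determine its exact value.

\begin{remark}
The number $2^{\ell+1}$ appears for real-valued jets in Shvartsman \cite{S2}; see also Bierstone--Milman \cite{BM}. Its optimality for Lipschitz selections is also due to Shvartsman; see \cite{S1}. The Banach-valued finiteness principle for prescribed values $F(x)$, where $\ell=0$, is closely tied to the extension operators of bounded depth of Fefferman \cite{F3} and Luli \cite{L}; compare A.~Brudnyi \cite{Br}.
\end{remark}

We do not use the earlier finiteness principles in our proofs, but we borrow from their methods. Section \ref{s3} follows the scheme of \cite{F1,FIL}: refine the constraints, induct on the size of a basis, stop at the right scale, and patch. For $m=0$ that scheme was carried to Banach spaces in \cite{FS}. For $m\ge1$ we measure a basis by an integer, its weight, which does not refer to coordinates in $Y$. Coordinates are chosen afresh at each step, on a subspace of bounded dimension. Section \ref{s4} reduces bounded rank to bounded dimension. Section \ref{s5} deduces the $C^m$ theorem from the finiteness principle by an iteration modeled on Michael's selection theorem \cite{M}. Section \ref{s6} proves Theorem \ref{T3}, and Section \ref{s7} returns to Problem \ref{prob}.

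\section{Notation and Definitions}\label{s2}

From now on $\omega$ need not be regular; the case $\omega\equiv1$ will be used for $C^m$. The space $C^m(\R^n,Y)$ consists of the functions with bounded continuous derivatives up to order $m$. The norm of $C^{m,\omega}(\R^n,Y)$ is the larger of the $C^m$ norm and
\[
\max_{|\alpha|=m}\ \sup_{x\ne y}\ \|\partial^\alpha F(x)-\partial^\alpha F(y)\|/\omega(|x-y|).
\]
Constants $c,C$ depend only on $m,n,\ell,A$ unless we say otherwise. Balls $B(x,r)$ are open.

We call the vectors $\partial^\alpha P(x)/(\omega(\delta)\delta^{m-|\alpha|})$ the \underline{coefficients} of $P$ at $(x,\delta)$. We use without comment that, for $\lambda\ge1$ and $|x-y|\le\delta$,
\[
|P|_{x,\lambda\delta}\le|P|_{x,\delta}\le\lambda^{m+1}|P|_{x,\lambda\delta},\qquad |P|_{y,\delta}\le C|P|_{x,\delta}.
\]

A \underline{field} on $S\subset\R^n$ is a family $\bP=(P^x)_{x\in S}$ in $\cP(Y)$. Put
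\[
[\bP]=\sup_{x\ne y}|P^x-P^y|_{x,|x-y|},\qquad \|\bP\|=\max\Big\{[\bP],\ \sup_x|P^x|_{x,1}\Big\},
\]
\[
\osc\bP=\lim_{t\to0}\ \sup_{0<|x-y|\le t}|P^x-P^y|_{x,|x-y|}.
\]
A functional $\eta\in Y^*$ turns $\bP$ into a real field $\eta\bP$, and $\|\bP\|=\sup_{\|\eta\|\le1}\|\eta\bP\|$. For a smooth real function $\theta$, the field $\theta\bP$ has jets $J_x(\theta P^x)$.

By Taylor's theorem, the jets of $F$ form a field of norm at most $C\|F\|_{C^{m,\omega}}$. We use two forms of Whitney's extension theorem. His formula is linear and locally finite, and its estimates are the same for every $Y$; see \cite{G}, \cite[Ch.~VI]{St} and \cite[3.1.14]{Fed}.
\begin{itemize}
\item[(E1)] If $\omega$ is regular or $S$ is finite, a field $\bP$ of finite norm on $S$ consists of the jets of a function of $C^{m,\omega}$ norm at most $C(m,n)\|\bP\|$.
\item[(E2)] If $\omega\equiv1$ and $S$ is compact, a field of finite norm with $\osc\bP=0$ consists of the jets of a function in $C^m(\R^n,Y)$.
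\end{itemize}

Given constraints on $E$, an \underline{$M$-solution} on $S\subset E$ is a field on $S$ with $\|\bP\|\le M$ and $P^x\in\Gamma(x,M)$ for all $x\in S$. By Taylor's theorem and (E1), Theorem \ref{T1} follows from the next statement.

\begin{thm}[Finiteness Principle for Fields]\label{T4}
Let $\omega$ be any modulus, and let $E$, the constraints and $k^\#$ be as in Theorem \ref{T1}. If each subset of at most $k^\#$ points carries an $M$-solution, then $E$ carries a $CM$-solution.
\end{thm}

We record two elementary lemmas.

\begin{lem}\label{leib}
Suppose $|\partial^\alpha\theta|\le\delta^{-|\alpha|}$ on $B(x,\delta)$ for $|\alpha|\le m+1$. If $0<t=|x-y|<\delta$, $|P|_{x,\delta}\le M$ and $|P-P'|_{x,t}\le M$, then
\[
|J_x(\theta P)-J_y(\theta P')|_{x,t}\le CM.
\]
\end{lem}

\begin{proof}
The derivatives of order $m+1$ of $\theta P$ on $B(x,\delta)$ are at most $CM\omega(\delta)/\delta\le CM\omega(t)/t$. So Taylor's theorem bounds $J_x(\theta P)-J_y(\theta P)$. The Leibniz rule bounds $J_y(\theta(P-P'))$.
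\end{proof}

\begin{lem}\label{semi}
Among finitely many seminorms $p_i$ on a space of dimension at most $D$, there are at most $D$ whose maximum is at least $D^{-1}\max_ip_i$.
\end{lem}

\begin{proof}
Consider the compact set of functionals dominated by some $p_i$. Choose in it a basis of its span with determinant of largest absolute value. By Cramer's rule, each functional of the set has coordinates at most $1$ in absolute value in this basis. Take one dominating seminorm for each basis element.
\end{proof}

\section{Finiteness Principle for Constraints of Bounded Dimension}\label{s3}

In this section we prove Theorem \ref{T4} for finite $E$ and constraints of dimension at most $\ell$. Lemmas \ref{patch}--\ref{key} are stated so that they can be reused for infinite $E$. Until Lemma \ref{split} the size of the finiteness constant is immaterial, so we may assume $\ell\ge1$.

\begin{lem}[Patching]\label{patch}
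Let $E_0\subset E$ and $\rho:E_0\to[0,1]$. For $y\in E_0$ let $P^y\in\Gamma(y,M)$ with $|P^y|_{y,1}\le M$. Assume:
\begin{enumerate}
\item[(a)] $|P^y-P^z|_{y,|y-z|+\rho(y)}\le M$ for distinct $y,z\in E_0$;
\item[(b)] whenever $0<t\le\rho(y)$, there is an $M$-solution $\bP_{y,t}$ on $E_0\cap B(y,t)$ with $|P^y_{y,t}-P^y|_{y,t}\le M$.
\end{enumerate}
Then $E_0$ carries a $CM$-solution $\bPi$ with $|\Pi^y-P^y|_{y,t}\le CM$ for every positive $t\ge\rho(y)$. Each $\Pi^x$ is obtained from $P^x$ and at most $C$ of the jets $P^x_{y,t}$ by a linear formula depending only on $x$, $E_0$ and $\rho$.
\end{lem}

\begin{proof}
The function $r(x)=\inf_{z\in E_0}(|x-z|+\rho(z))$ is $1$-Lipschitz, and $r\le\rho$ on $E_0$. For distinct $x,y\in E_0$, choose $z$ with $|x-z|+\rho(z)\le r(x)+|x-y|$. Applying (a) to $(z,x)$ and $(z,y)$ gives
\begin{equation}\label{comp}
|P^x-P^y|_{x,|x-y|+r(x)}\le CM.
\end{equation}

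Let $E_1=\{x\in E_0:r(x)>0\}$. Choose a maximal family of disjoint balls $B(y_i,r_i/20)$, $i=1,2,\dots$, with $y_i\in E_1$ and $r_i=r(y_i)$. The balls $B(y_i,r_i/8)$ cover $E_1$. Take $0\le\varphi_i\le1$, equal to $1$ on $B(y_i,r_i/8)$ and supported in $B(y_i,r_i/4)$, with $|\partial^\alpha\varphi_i|\le Cr_i^{-|\alpha|}$ for $|\alpha|\le m+1$. Put $\theta_i=\varphi_i\prod_{j<i}(1-\varphi_j)$ and $\bP_i=\bP_{y_i,r_i}$. Define
\[
\Pi^x=\sum_iJ_x(\theta_iP^x_i)\quad(x\in E_1),\qquad \Pi^x=P^x\quad(x\in E_0\setminus E_1).
\]

Fix $x\in E_1$. Consider only the $i$ for which $B(y_i,r_i/4)$ meets $B(x,r(x)/8)$. They satisfy $\frac7{10}r(x)\le r_i\le\frac32r(x)$, so there are at most $C$ of them, and $B(x,r(x)/8)\subset B(y_i,r_i)$. By (b) and \eqref{comp}, $|P_i^x-P^x|_{x,r(x)}\le CM$.

List these indices as $i_1<i_2<\cdots$. Then $\Pi^x$ is the jet at $x$ of
\[
\varphi_{i_1}P^x_{i_1}+(1-\varphi_{i_1})\big(\varphi_{i_2}P^x_{i_2}+(1-\varphi_{i_2})(\cdots)\big),
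\]
and the expression ends at an index with $\varphi_i=1$ near $x$. Work from the inside out, applying (W) with $\delta=cr(x)$ and the Leibniz rule at most $C$ times. We obtain
\begin{equation}\label{near}
\Pi^x\in\Gamma(x,CM),\qquad|\Pi^x-P^x|_{x,r(x)}\le CM.
\end{equation}

It remains to bound $[\bPi]$. Let $x\ne y$. If $|x-y|\ge r(x)/8$, then $r(y)\le9|x-y|$, and \eqref{comp} and \eqref{near} suffice. Otherwise $x,y\in E_1$, and $\sum\theta_i=1$ near both points. Thus
\[
\Pi^x-\Pi^y=\sum_i\Big(J_x\big(\theta_i(P_i^x-P^x)\big)-J_y\big(\theta_i(P^y_i-P^x)\big)\Big),
\]
and Lemma \ref{leib}, with $\delta=r(x)/8$, bounds each term.
\end{proof}

Let $\Gamma_k(x,M)$ be the set of $P$ such that, for each $S\subset E$ with $\#S\le k$, some $M$-solution on $S\cup\{x\}$ has jet $P$ at $x$. For $k=\infty$ we allow $S=E$. These sets are convex, increase with $M$, and decrease with $k$. Put
\[
k^+=(\ell+1)k+1,\qquad\infty^+=\infty,\qquad Q_\gamma^{x,\delta}(\hat x)=\big((\hat x-x)/\delta\big)^\gamma.
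\]
In the rest of this section the constraints have dimension at most $\ell$, and $E$ is finite unless $k=\infty$.

\begin{lem}\label{ref}
\begin{enumerate}
\item[(a)] If each set of at most $k^+$ points carries an $M$-solution, then $\Gamma_k(x,M)\ne\emptyset$.
\item[(b)] If $P\in\Gamma_{k^+}(x,M)$, $y\in E$ and $|x-y|\le\delta$, then some $P'\in\Gamma_k(y,M)$ satisfies $|P-P'|_{y,\delta}\le M$.
\item[(c)] If $\delta\le1$, $P\pm R\in\Gamma_k(x,M)$ and $|R|_{x,\delta}\le M$, then
\[
P\pm c\,Q_\gamma^{x,\delta}\odot_xR\in\Gamma_k(x,CM)\quad\text{for }|\gamma|\le m.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $k=\infty$, (a) and (b) are immediate. For finite $k$, the set $\Gamma_k(x,M)$ is a finite intersection of convex subsets of $\cL(x)$, any $\ell+1$ of which meet. Helly's theorem gives (a). For (b), argue in the same way with the sets of jets at $y$ of those $M$-solutions on $S\cup\{x,y\}$ that have jet $P$ at $x$.

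For (c), choose $\psi$ supported in $B(x,\delta)$ and equal to $\pm cQ_\gamma^{x,\delta}$ near $x$, with $|\partial^\alpha\psi|\le\delta^{-|\alpha|}$ for $|\alpha|\le m+1$. Given $S$, take $M$-solutions $\bP_\pm$ on $S\cup\{x\}$ with jets $P\pm R$ at $x$, and consider
\[
\tfrac12(\bP_++\bP_-)+\tfrac12\psi\,(\bP_+-\bP_-).
\]
This field has the required jet at $x$. For $z\in B(x,\delta)$ we have $|P_+^z-P_-^z|_{z,\delta}\le CM$. So the field satisfies the constraints, by (W) with $Q=J_z(1+\psi)/2$ in the ball and by convexity outside it. Each jet of the second term is at most $CM$ in the norm $|\cdot|_{z,\delta}$ at its own point $z$. This controls pairs at distance at least $\delta$, and Lemma \ref{leib} controls the other pairs.
\end{proof}

We now define the quantity on which we induct. Let $\pi_j^x$ be truncation at degree $j$ of the Taylor expansion at $x$, and let $K\ge1$. A finite-dimensional subspace $W\subset\cP(Y)$ has \underline{weight} at least $s$ at $(x,\delta)$, with constant $K$, if it has subspaces $W_0,\dots,W_m$ such that
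\[
\sum_j\dim W_j\ge s,\qquad |R|_{x,\delta}\le K|\pi_j^xR|_{x,\delta}\quad\text{for }R\in W_j.
\]
In that case we call $P+\{R\in W:|R|_{x,\delta}\le L\}$ an \underline{$(s,K,L)$-disc} at $(x,\delta)$ with center $P$.

The ratio $|R-\pi_j^xR|_{x,\delta}/|\pi^x_jR|_{x,\delta}$ is nondecreasing in $\delta$. Hence the same $W_j$ work at all smaller scales. In particular, an $(s,K,L)$-disc contains a concentric $(s,K,L)$-disc at each smaller scale.

Given $\eta_1,\dots,\eta_q\in Y^*$ and a pair $a=(i,\alpha)$ with $|\alpha|\le m$, write $|a|=|\alpha|$ and
\[
\lambda_a^{x,\delta}(P)=\frac{\eta_i(\partial^\alpha P(x))}{\omega(\delta)\delta^{m-|\alpha|}}.
\]
For a set $\cA$ of pairs, put $\bar\cA=\{(i,\alpha+\gamma):(i,\alpha)\in\cA,\ |\alpha+\gamma|\le m\}$. The common kernel of the $\lambda_b^{x,\delta}$, $b\in\bar\cA$, is
\begin{equation}\label{V}
V=\{P:\eta_i\partial^\alpha P\equiv0\text{ for all }(i,\alpha)\in\cA\}.
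\end{equation}
It does not depend on $x$ or $\delta$. Such translation-invariant spaces play the same role in \cite{F1,CFIK}.

\begin{lem}\label{mono}
For each $K$ there is $K_1=K_1(K,m,n,\ell)\ge1$ with the following property. Suppose $\dim W\le\ell$, and $W$ has weight at least $s$ at $(x,\delta)$ with constant $K$. Then there are functionals $\eta_i$ of norm $1$, a set $\cA$ of pairs, and a basis $(P_a)_{a\in\cA}$ of $W$ such that:
\begin{enumerate}
\item[(i)] $\sum_{a\in\cA}(m+1-|a|)\ge s$;
\item[(ii)] $(P_a)$ is dual to $(\lambda_a^{x,\delta})_{a\in\cA}$, and $|P_a|_{x,\delta}\le K_1$;
\item[(iii)] the matrix $\big(\lambda_b^{x,\delta}(Q_\gamma^{x,\delta}\odot_xP_a)\big)$, with rows $b\in\bar\cA$ and columns $(a,\gamma)$, $|\gamma|\le m$, has a right inverse of norm at most $K_1$ for the maximum norms.
\end{enumerate}
\end{lem}

\begin{proof}
Rescale so that $x=0$ and $\delta=1$. The coefficients of the elements of $W$ span a subspace of $Y$ of dimension $q\le\ell D$. Take an Auerbach basis of it, and extend its coordinate functionals to $\eta_i\in Y^*$ of norm $1$. At the cost of factors $q$, we may now assume that $Y=\R^q$ with the maximum norm.

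Order the pairs $(i,\alpha)$ first by $|\alpha|$, then by $i$, then lexicographically in $\alpha$. This order is preserved when a fixed $\gamma$ is added to $\alpha$. The initial pair of $P\ne0$ is the least $a$ with $\lambda_a(P)\ne0$. Let $\cA$ be the set of initial pairs of the nonzero elements of $W$.

By Gaussian elimination, $(\lambda_a)_{a\in\cA}$ is a basis of $W^*$, and $\#\{a\in\cA:|a|\le j\}=\dim\pi_j^0W\ge\dim W_j$. Summing over $j$ gives (i). Every $b\in\bar\cA$ is the initial pair of some $Q^{0,1}_\gamma\odot_0P$ with $P\in W$. By triangularity, the matrix in (iii) is onto.

Thus the lemma holds with a constant depending on $W$. The same $\cA$, with twice that constant, works in a neighborhood of $W$ in the Grassmannian. The subspaces of a given dimension with weight at least $s$ and constant $qK$ form a compact set. Only finitely many $q$, $s$ and dimensions occur, so $K_1$ can be chosen uniformly.
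\end{proof}

The next lemma chooses one jet at each point near $x_0$, in such a way that two incompatible jets produce a disc of larger weight.

\begin{lem}\label{key}
For each $K$ there are constants $c_1<\frac12$ and $K',C_1,C_2\ge1$, depending only on $K,m,n,\ell,A$, for which the following holds.

Let $L'\ge1$, $L=C_2L'$, $M'=C_1M$ and $\delta_0\le1$. Let $W,\eta_i,\cA,P_a$ be as in Lemma \ref{mono} at $(x_0,\delta_0)$, and let $P^0\in\cP(Y)$. Suppose that for each $y\in E_0=E\cap B(x_0,c_1\delta_0)$ we have jets $U^y$ and $R^y_a$ with
\begin{equation}\label{input}
\begin{gathered}
|U^y-P^0|_{y,\delta_0}\le M,\qquad|R_a^y-P_a|_{y,\delta_0}\le K_1/L,\\
U^y+\sum_at_aR_a^y\in\Gamma_{k^+}(y,M)\quad\text{whenever all }|t_a|\le\frac{LM}{2\ell K_1}.
\end{gathered}
\end{equation}
Then there are $P^y\in\Gamma_k(y,M')$, with $|P^y-P^0|_{y,\delta_0}\le M'$, that have the following property. If $y,z\in E_0$, $|y-z|\le\delta_1\le\delta_0$ and $|P^y-P^z|_{y,\delta_1}>LM$, then for every $0<\delta\le\delta_1$:
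\begin{itemize}
\item[($*$)] $\Gamma_k(y,M')$ contains an $(s+1,K',L'M')$-disc at $(y,\delta)$ whose center $P$ satisfies $|P-P^y|_{y,\delta}\le LM$.
\end{itemize}
Moreover, $P^y-P^0$ is the image of $U^y-P^0$ under a linear map determined by $y$, $\delta_0$, $\cA$, the $\eta_i$ and the $R^y_a$.
\end{lem}

\begin{proof}
We choose $C_2$ last, as large as needed. Put $K_2=2K_1$ and $K'=1+2\ell K_2$.

\emph{Step 1: the choice of $P^y$.} The coefficients of $R_a^y$ at $(y,\delta_0)$ differ from those of $P_a$ at $(x_0,\delta_0)$ by at most $K_1(1/L+Cc_1)$. Let $W^y$ be the span of the $R_a^y$. For $c_1$ small and $C_2$ large, $W^y$ has a basis $(P_a^y)$ that satisfies (ii) and (iii) of Lemma \ref{mono} at $(y,\delta_0)$ with constant $K_2$. Also $\max|t_a|\le2|\sum t_aR_a^y|_{y,\delta_0}$. Hence
\begin{equation}\label{d1}
U^y+R\in\Gamma_{k^+}(y,M)\quad\text{for }R\in W^y,\ |R|_{y,\delta_0}\le LM/(4\ell K_1).
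\end{equation}
By (iii), there are numbers $u_{a\gamma}$, linear in $U^y-P^0$ and at most $K_2M$ in absolute value, such that
\[
P^y:=U^y+\sum_{a,\gamma}u_{a\gamma}\,Q_\gamma^{y,\delta_0}\odot_yP_a^y\in P^0+V,
\]
with $V$ as in \eqref{V}.

Apply Lemma \ref{ref}(c) with $P=U^y$ and $R=C'MP_a^y$, where $C'=2\ell DK_2/c$, and with $K_2C'M$ in place of $M$. This is allowed by \eqref{d1} when $C_2$ is large. We get
\[
U^y\pm2\ell DK_2M\,Q_\gamma^{y,\delta_0}\odot_yP_a^y\in\Gamma_{k^+}(y,C_1M),
\]
where $C_1$ does not depend on $C_2$ or $L'$. We take $C_1$ so large that also $|P^y-P^0|_{y,\delta_0}\le M'$. There are at most $\ell D$ indices $(a,\gamma)$, so convexity gives $2P^y-U^y\in\Gamma_{k^+}(y,M')$. Averaging with \eqref{d1}, we find
\begin{equation}\label{d2}
P^y+R\in\Gamma_{k^+}(y,M')\quad\text{for }R\in W^y,\ |R|_{y,\delta_0}\le LM/(8\ell K_1).
\end{equation}

\emph{Step 2: the gain in weight.} Let $y,z,\delta_1,\delta$ be as in the statement. Let $W_j$ be the span of the $P_a^y$ with $|a|\le j$. By (i) and (ii), these spaces show that $W^y$ has weight at least $s$ with constant $K'$ at $(y,\delta_0)$, and hence at $(y,\delta)$. We shall enlarge one of them.

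Let $P_{a,\delta}$ be the multiple of $P_a^y$ with $\lambda_a^{y,\delta}(P_{a,\delta})=1$. Its coefficients of order $i$ at $(y,\delta)$ are $(\delta/\delta_0)^{i-|a|}$ times those of $P_a^y$ at $(y,\delta_0)$. In particular, those of order at least $|a|$ have norm at most $K_2$. In the rest of the proof, $|\cdot|$ applied to a jet means $|\cdot|_{y,\delta}$.

\emph{Case 1: $|P_{a,\delta}|>K_2$ for some $a$.} Take such an $a$ with $|a|$ least. Put $j=|a|-1$ and $R=P_{a,\delta}/|P_{a,\delta}|$. Then $j\ge0$ and $|\pi_j^yR|=1$. If $P=tR+\sum_{|b|\le j}t_bP_{b,\delta}$, then
\[
|t_b|=|\lambda_b^{y,\delta}(P)|\le|\pi^y_jP|,\qquad|t|\le(1+\ell K_2)|\pi^y_jP|.
\]
Therefore $|P|\le K'|\pi_j^yP|$. We may replace $W_j$ by $W_j\oplus\R R$, so $W^y$ has weight at least $s+1$ at $(y,\delta)$. For large $C_2$, \eqref{d2} gives ($*$) with center $P^y$.

\emph{Case 2: $|P_{a,\delta}|\le K_2$ for all $a$.} The norm of each coefficient is monotone in the scale, so also $|P_{a,\delta_1}|_{y,\delta_1}\le K_2$. By \eqref{d2} at $z$ and Lemma \ref{ref}(b), there is $P'\in\Gamma_k(y,M')$ with $|P'-P^z|_{y,\delta_1}\le M'$. Put
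\[
R_0=\sum_a\lambda_a^{y,\delta_1}(P'-P^z)\,P_{a,\delta_1},\qquad R=P'-P^y-R_0.
\]
Since $P^z-P^y\in V$, we have $\lambda_a^{y,\delta}(R)=0$ for $a\in\cA$. Also $|R_0|_{y,\delta_1}\le\ell K_2M'$. For large $C_2$ it follows that
\[
|R|\ge|R|_{y,\delta_1}\ge\tfrac12LM,\qquad P^y+\tfrac12R=\tfrac12P'+\tfrac12(P^y-R_0)\in\Gamma_k(y,M').
\]
Let $\hat R=R/|R|$. By convexity and \eqref{d2}, $\Gamma_k(y,M')$ contains all jets
\[
P^y+t\hat R+R',\qquad0\le t\le\frac{LM}8,\quad R'\in W^y,\quad|R'|\le\frac{LM}{16\ell K_1}.
\]
For $P=t\hat R+R'$ we have $R'=\sum_a\lambda_a^{y,\delta}(P)P_{a,\delta}$. So $|R'|$ and $|t|$ are at most $(1+\ell K_2)|P|$. The space $W^y\oplus\R\hat R$ has weight at least $s+1$, since we may take the whole space as $W_m$. For large $C_2$ we obtain ($*$) with center $P^y+\frac1{16}LM\hat R$.
\end{proof}

\begin{lem}[Main Lemma]\label{main}
For each integer $s\ge0$ there is a finite $k_s=k_s(m,\ell)$, and for each $K$ there are $L\ge1$, $c\le1$ and $C$, depending only on $s,K,m,n,\ell,A$, for which the following holds. Suppose $\delta_0\le1$, and $\Gamma_{k_s}(x_0,M)$ contains an $(s,K,LM)$-disc at $(x_0,\delta_0)$ with center $P^0$. Then $E\cap B(x_0,c\delta_0)$ carries a $CM$-solution $\bPi$ with $|\Pi^{x_0}-P^0|_{x_0,\delta_0}\le CM$.
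\end{lem}

\begin{proof}
The subspace $W$ defining the disc has dimension at most $\ell$. So the lemma is vacuous for $s>(m+1)\ell$, and we use downward induction on $s$.

Take the constants of Lemma \ref{key} for $K$. Let $L'$ and $c'$ be the constants $L$ and $c$ of the present lemma for $(s+1,K')$. Put
\[
k=k_{s+1},\qquad k_s=(k^+)^+,\qquad L=C_2L',\qquad c=c_1.
\]
Apply Lemma \ref{mono} to $W$, and let $y\in E_0=E\cap B(x_0,c\delta_0)$. By Lemma \ref{ref}(b), there are $U_a^\pm\in\Gamma_{k^+}(y,M)$ within $M$ of $P^0\pm(LM/K_1)P_a$ in the norm $|\cdot|_{y,\delta_0}$. Let $U^y$ be their mean, and put $R_a^y=K_1(U_a^+-U_a^-)/(2LM)$. If $W=0$, obtain $U^y$ by applying Lemma \ref{ref}(b) to $P^0$. Then \eqref{input} holds by convexity, and Lemma \ref{key} provides jets $P^y$.

Let $\delta(y)$ be the supremum of the $\delta_1\in[0,\delta_0]$ such that ($*$) holds for all $0<\delta\le\delta_1$. We check the hypotheses of Lemma \ref{patch} with $\rho(y)=c'\delta(y)/2$ and with $CM$ in place of $M$.

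For (b), let $0<t\le\rho(y)$. Then ($*$) holds at $\delta=t/c'$, and the inductive hypothesis gives the required solution on $E\cap B(y,t)$.

For (a), let $y\ne z$ and $\delta_1=|y-z|+\delta(y)$. If $\delta_1\le\delta_0$, then $|P^y-P^z|_{y,\delta_1}\le LM$ by Lemma \ref{key}, because $\delta_1>\delta(y)$. If $\delta_1>\delta_0$, comparison with $P^0$ bounds the same norm by $CM$. Since $|y-z|+\rho(y)\ge c'\delta_1/2$, (a) follows.

Lemma \ref{patch} now gives $\bPi$. The estimate at $x_0$ holds because $\rho(x_0)\le\delta_0$ and $|P^{x_0}-P^0|_{x_0,\delta_0}\le M'$.
\end{proof}

\begin{lem}\label{large}
If each set of at most $k_0^+$ points carries an $M$-solution, then the finite set $E$ carries a $CM$-solution.
\end{lem}

\begin{proof}
By Lemma \ref{ref}(a), we can choose $P^y\in\Gamma_{k_0}(y,M)$ for each $y$. The set $\{P^y\}$ is a $(0,1,LM)$-disc at every scale. Apply Lemma \ref{patch} with $\rho\equiv c$. Hypothesis (b) is Lemma \ref{main} for $s=0$, and (a) follows from $|P^y|_{y,1}\le M$.
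\end{proof}

We lower the finiteness constant by Shvartsman's method \cite{S1,S2}.

\begin{lem}\label{split}
Let $S$ be a finite set with $\#S>2^h$. There are a point $x\in S$ and a partition of $S\setminus\{x\}$ into more than $h$ nonempty \emph{branches} $S_i$ with the following property. For any constraints, $M$-solutions on the sets $S_i\cup\{x\}$ with a common jet at $x$ form together a $C(m,n,\#S)M$-solution on $S$.
\end{lem}

\begin{proof}
A finite set $T$ with at least two points splits into two nonempty parts at distance at least $\diam T/\#T$. Split $S$ in this way, call a smaller part $S_1$, and continue with the other part until one point $x$ is left. Each step keeps at least half of the points, so there are more than $h$ steps. If $y,z$ lie in different branches, then $|y-x|$ and $|z-x|$ are at most $\#S\,|y-z|$. Comparing $P^y$ and $P^z$ with $P^x$ gives the estimate.
\end{proof}

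\begin{proof}[Proof of Theorem \ref{T4} for finite $E$ and dimension at most $\ell$]
We show by induction on $\#S$ that each $S\subset E$ carries a $C(m,n,\#S)M$-solution. By Lemma \ref{large} this suffices.

For $\#S\le2^{\ell+1}$ it is the hypothesis. Otherwise apply Lemma \ref{split} with $h=\ell+1$. Let $M_1$ be the bound already obtained for proper subsets of $S$. For each branch, consider the convex set of jets at $x$ of $M_1$-solutions on $S_i\cup\{x\}$. Any $\ell+1$ branches, together with $x$, form a proper subset of $S$. So any $\ell+1$ of these convex subsets of $\cL(x)$ meet. By Helly's theorem they all meet, and Lemma \ref{split} completes the induction.
\end{proof}

\section{Finiteness Principle for $C^{m,\omega}$}\label{s4}

In this section we finish the proof of Theorem \ref{T4}, and hence of Theorem \ref{T1}. Let $E$ be arbitrary, and let $I(x)$ be the ideals in the definition of rank. A real field $\bR$ is \underline{null} if $R^x\in I(x)$ at each point of its domain. Put
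\[
\tau(x)=\{R^x:\bR\text{ is a null field on $E$ with }\|\bR\|\le1\}.
\]
This is a bounded symmetric convex subset of $I(x)$.

We need a variant of the operators of bounded depth in \cite{F3,L}. It comes from running the argument of Section \ref{s3} linearly.

\begin{lem}\label{lin}
There are sets $S'(x)\subset E$ with $\#S'(x)\le C$, and linear maps $T_{xy}:\cP\to\cP$, such that the operator
\[
(T\bG)^x=\sum_{y\in S'(x)}T_{xy}G^y
\]
has the following property. If $\bF,\bG$ are real fields on $E$ with $\|\bF\|\le M$ and $G^y-F^y\in M\tau(y)$ for all $y$, then $\|T\bG\|\le CM$ and $T\bG-\bF$ is null. Here $C=C(m,n)$.
\end{lem}

\begin{proof}
To a real field $\bG$ attach the constraints $G^x+I(x)$, for which $\ell=D$ and $A=1$. For these constraints,
\begin{equation}\label{tau}
\begin{gathered}
\Gamma_\infty(y,M)+M_1\tau(y)\subset\Gamma_\infty(y,M+M_1),\\
\Gamma_\infty(y,M)-\Gamma_\infty(y,M)\subset2M\tau(y).
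\end{gathered}
\end{equation}
After doubling $M$, the hypothesis gives
\begin{equation}\label{data}
G^y\in\Gamma_\infty(y,M)\quad\text{for all }y\in E.
\end{equation}

We prove the following version of Lemma \ref{main} by the same downward induction. Suppose $\tau(x_0)$ contains an $(s,K,L)$-disc at $(x_0,\delta_0)$ with center $0$. Then there is a linear map $(P^0,\bG)\mapsto\bPi$, in which each $\Pi^x$ involves at most $C$ of the $G^y$, such that $\bPi$ satisfies the conclusion of Lemma \ref{main} whenever \eqref{data} holds and $P^0\in\Gamma_\infty(x_0,M)$.

Choose the constants as before, take $k=\infty$, and apply Lemma \ref{mono} to the disc. Let $y\in E_0$. Since $(L/K_1)P_a\in\tau(x_0)$, there is $R_a^y\in(K_1/L)\tau(y)$ with $|R^y_a-P_a|_{y,\delta_0}\le K_1/L$.

Let $\mathcal B\subset\cP$ be the unit ball of $|\cdot|_{y,\delta_0}$. Take an Auerbach basis $(e_i)$ of $\cP$ for the gauge of $\tau(y)+\mathcal B$. Write $e_i=e_i'+e_i''$ with $e_i'\in2\tau(y)$ and $e_i''\in2\mathcal B$. Define a linear map $\Theta_y$ by $\Theta_ye_i=e_i'$, and put
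\[
U^y=G^y+\Theta_y(P^0-G^y).
\]
By Lemma \ref{ref}(b) and \eqref{tau}, $P^0-G^y\in2M(\tau(y)+\mathcal B)$. Hence $U^y\in\Gamma_\infty(y,5DM)$ and $|U^y-P^0|_{y,\delta_0}\le4DM$. By \eqref{tau}, \eqref{input} holds with $10DM$ in place of $M$. Neither $R_a^y$ nor $\Theta_y$ depends on $(P^0,\bG)$. So the jet $P^y$ given by Lemma \ref{key} is a fixed linear function of $P^0$ and $G^y$.

This time let $\delta(y)$ be the supremum of the $\delta\le\delta_0$ such that $\tau(y)$ contains an $(s+1,K',L')$-disc at $(y,\delta)$ with center $0$, and let $\delta(y)=0$ if there is none. It does not depend on $(P^0,\bG)$. Put $\rho(y)=c'\delta(y)/2$.

By \eqref{tau}, ($*$) fails for $\delta(y)<\delta\le\delta_0$. So hypothesis (a) of Lemma \ref{patch} follows as before. For (b), apply the inductive hypothesis at $(y,t/c')$ to $(P^y,\bG)$. The last sentence of Lemma \ref{patch} completes the induction.

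Finally, patch as in Lemma \ref{large}, with $P^y=G^y$. The result is the operator $T$.
\end{proof}

The same formula defines $T$ on fields with values in any Banach space $Y$. Testing with functionals, we see that if $\|\bF\|\le M$ and
\begin{equation}\label{mod}
G^y=F^y+\sum_{i=1}^Dh_iv_i,\qquad h_i\in\tau(y),\quad v_i\in Y,\quad\|v_i\|\le CM,
\end{equation}
for each $y$, then $\|T\bG\|\le C'M$ and $(T\bG)^x-F^x\in I(x)\otimes Y$. The next two lemmas produce jets of the form \eqref{mod} with values in a small subspace.

\begin{lem}\label{lift}
Let $Z\subset Y$ be a closed subspace and let $F^y\in\cP(Y)$. Suppose $\eta F^y\in M\tau(y)$ for all $\eta\in Z^\perp$ with $\|\eta\|\le1$. Then some $G^y\in\cP(Z)$ has the form \eqref{mod}, with $C=4$.
\end{lem}

\begin{proof}
Take an Auerbach basis $e_1,\dots,e_q$ of the span of $\tau(y)$, normed by the gauge of $\tau(y)$. Complete it to a basis of $\cP$, and write $F^y=\sum e_iw_i$. By the Hahn--Banach theorem, $w_i\in Z$ for $i>q$, and $\dist(w_i,Z)\le M$ for $i\le q$. Move each of the latter into $Z$ by a vector of norm at most $2M$, and note that $e_i/2\in\tau(y)$.
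\end{proof}

Put $g=D\,2^{D+1}+1$.

\begin{lem}\label{wit}
Let $E$ be finite and $y\in E$. There are a set $S(y)\subset E$ containing $y$, with $\#S(y)\le g$, and a subspace $Z(y)\subset Y$, with $\dim Z(y)\le g(\ell+1)D$, such that the following holds. For every $M$-solution $\bF$ on $S(y)$, some $G^y\in\cP(Z(y))$ has the form \eqref{mod}.
\end{lem}

\begin{proof}
For $y\in S\subset E$ and $P\in I(y)$, let $p_S(P)$ be the infimum of the norms of null fields on $S$ with jet $P$ at $y$. Apply Section \ref{s3} to the real constraints $\{P\}$ at $y$ and $I(z)$ at $z\ne y$. It gives
\[
p_E\le C\max\{p_S:\#S\le2^{D+1}+1\}.
\]
Let $S(y)$ be the union of $\{y\}$ and the sets selected by Lemma \ref{semi}. Then $p_E\le Cp_{S(y)}$.

Let $Z(y)$ be spanned by the coefficients of the elements of the spaces $\cL(z)$, $z\in S(y)$. If $\eta\in Z(y)^\perp$ and $\|\eta\|\le1$, then $\eta\bF$ is a null field on $S(y)$ of norm at most $M$. Hence $\eta F^y\in CM\tau(y)$, and Lemma \ref{lift} applies.
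\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: finite $E$, with some finiteness constant depending on $m,n,\ell$.} Put
\[
Z'(x)=\sum_{y\in S'(x)}Z(y),\qquad\Gamma'(x,M)=\Gamma(x,M)\cap\cP(Z'(x)).
\]
Since $\cP(Z'(x))$ is a submodule, these are constraints with Whitney constant $A$. Their dimension is at most $\ell'=C(m,n)(\ell+1)$. By Section \ref{s3}, it suffices to find a $CM$-solution for $\Gamma'$ on each set $S$ of at most $2^{\ell'+1}$ points.

Let $S_1=\bigcup_{x\in S}S'(x)$ and $S_2=S\cup\bigcup_{y\in S_1}S(y)$. The size of $S_2$ is bounded in terms of $m,n,\ell$, so we may assume that it carries an $M$-solution $\bF$. By (E1), extend $\bF$ to a field on $E$ of norm at most $CM$, ignoring the constraints outside $S_2$. Take $G^y$ from Lemma \ref{wit} for $y\in S_1$, and $G^y=F^y$ elsewhere.

Then $\|T\bG\|\le CM$. For $x\in S$, the jet $(T\bG)^x$ lies both in $\cP(Z'(x))$ and in $F^x+I(x)\otimes Y\subset\Gamma(x,M)$. This is the required solution.

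\emph{Step 2: finite $E$, with $k^\#=2^{(\ell+1)\kappa}$.} By Step 1 we may let the constants depend on $\#E$, and so induct on $\#E$. Suppose $\#E>k^\#$ and all proper subsets carry $M_1$-solutions. Take $x$ and the branches from Lemma \ref{split}, with $h=(\ell+1)\kappa$. Take $S(x)$ and $Z(x)$ from Lemma \ref{wit}, and put $N=\dim\cP(Z(x))$. Then
\[
N+g\le2g(\ell+1)D^2\le h.
\]
So the union of $S(x)$ with any $N+1$ branches misses a branch, and carries an $M_1$-solution $\bF$. Write $G^x\in\cP(Z(x))$ as in \eqref{mod}, with $M_1$ in place of $M$. Choose null fields $\bR_i$ of norm at most $1$ with $R_i^x=h_i$. Then $\bF+\sum\bR_iv_i$ is a $CM_1$-solution on the same set, with jet $G^x$ at $x$.

By Helly's theorem in $\cP(Z(x))$, the sets $S_i\cup\{x\}$ carry $CM_1$-solutions with a common jet at $x$. Lemma \ref{split} completes the induction.

\emph{Step 3: arbitrary $E$.} In both cases of the theorem, each finite subset now carries an $M_1$-solution, with $M_1=CM$. Take coefficientwise weak-$*$ limits along an ultrafilter refining the order filter on the finite subsets. We obtain a $Y^{**}$-valued field $\bF$ on $E$ with $\|\bF\|\le M_1$.

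The image of $\Gamma(x,M_1)$ in $(\cP/I(x))\otimes Y$ is closed and finite-dimensional. It is therefore weak-$*$ closed in $(\cP/I(x))\otimes Y^{**}$. Hence
\[
F^x\in\Gamma(x,M_1)+I(x)\otimes Y^{**}.
\]
In particular, $\eta\bF$ is null for each $\eta\in Y^{***}$ that vanishes on $Y$. Lemma \ref{lift}, applied to $Y\subset Y^{**}$, gives $Y$-valued jets $G^y$ of the form \eqref{mod} with $v_i\in Y^{**}$.

Each jet of $T\bG$ is a finite sum, so $T\bG$ is $Y$-valued. Its norm is at most $CM$, and its jet at $x$ lies in
\[
\big(\Gamma(x,M_1)+I(x)\otimes Y^{**}\big)\cap\cP(Y)=\Gamma(x,M_1).\qedhere
\]
\end{proof}

\section{Proof of the $C^m$ Extension Theorem}\label{s5}

In this section $\omega\equiv1$ and $E$ is compact. A \underline{selection} of a bundle is a field with $P^x\in H(x)$ on its domain.

The \underline{full refinement} $\cH^*$ keeps those $P\in H(x)$ such that, for each $\eps>0$, there is a selection $\bP$ on some $E\cap B(x,\delta)$ with $P^x=P$ and $[\bP]\le\eps$. A field on a subset of $B(x,1)$ with zero jet at $x$ satisfies $\|\bP\|=[\bP]$. So Theorem \ref{T4}, applied to the constraints $\{0\}$ at $x$ and $H(y)-P$ elsewhere, shows the following.
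\begin{itemize}
\item[(R)] If $\cH$ has rank at most $\ell$ and $k^\#\ge2^{(\ell+1)\kappa}$, then its Glaeser refinement is $\cH^*$.
\end{itemize}

The radii $\delta$ in the definition of $\cH^*$ may vary wildly from point to point. The next lemma provides a partition of unity that tolerates this. Its statement recalls the tagged partitions of unity in the integration theory of Jarn\'{\i}k and Kurzweil \cite{JK}.

\begin{lem}\label{gauge}
Let $\delta:E\to(0,1]$ be any function. There are finitely many points $x_i\in E$ and functions $0\le\theta_i\in C_c^\infty(B(x_i,\delta(x_i)))$ such that $\sum\theta_i=1$ near $E$ and
\[
\sum_i|x-x_i|^{|\alpha|}\,|\partial^\alpha\theta_i(x)|\le C(m,n)\qquad(x\in\R^n,\ |\alpha|\le m).
\]
\end{lem}

\begin{proof}
Let $N$ be a finite nonempty set. Group the functions of Whitney's partition of unity on $\R^n\setminus N$ according to a point of $N$ nearest to their cube. This gives a smooth partition of unity $(\psi_y)_{y\in N}$ on $\R^n$ such that $|x-y|\le C_0\dist(x,N)$ on the support of $\psi_y$, and
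\[
\sum_y|x-y|^{|\alpha|}|\partial^\alpha\psi_y(x)|\le C.
\]

Define $s_{j+1}=2^{-2^j-1}s_j$ and $E_j=\{y\in E:\delta(y)>C_0s_j\}$, with $s_1$ so small that $E_1\ne\emptyset$. Put $d_j=s_{j+1}+\dist(\cdot,E_j)$. For $1\le\nu\le2^j$, take a standard cutoff equal to $1$ where $\dist(\cdot,E_j)\le2^{-\nu-1}s_j$ and to $0$ where $\dist(\cdot,E_j)\ge2^{-\nu}s_j$. Let $\varphi_j$ be the mean of these $2^j$ cutoffs. Then $\varphi_j=1$ near $E_j$, we have $d_j\le s_j$ on its support, and
\[
|\partial^\alpha\varphi_j|\le C2^{-j}d_j^{-|\alpha|}\qquad(1\le|\alpha|\le m).
\]

On the support of $\varphi_j$ we have $d_j\le2^{1+i-j}d_i$ for $i\le j$. So $d_j^{|\alpha|}|\partial^\alpha\varphi_i|\le C2^{-j}$ there. Hence $\Phi_j=\varphi_j\prod_{i<j}(1-\varphi_i)$ satisfies
\[
\sum_j\Phi_j\le1,\qquad d_j^{|\alpha|}|\partial^\alpha\Phi_j|\le Cj^m2^{-j}\quad(1\le|\alpha|\le m).
\]
The sets $E_j$ exhaust $E$. By compactness, $\sum_{j\le j_1}\Phi_j=1$ near $E$ for some $j_1$.

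Choose a finite $s_{j+1}$-net $N_j$ in $E_j$, with its partition $(\psi_{j,y})$. Our functions are the $\Phi_j\psi_{j,y}$, for $j\le j_1$ and $y\in N_j$, attached to the points $y$. On the support of such a function, $|x-y|\le C_0d_j(x)\le C_0s_j<\delta(y)$. By the Leibniz rule, the sum in the lemma is at most
\[
C\sum_j\sum_{\beta\le\alpha}d_j^{|\beta|}|\partial^\beta\Phi_j|\le C.\qedhere
\]
\end{proof}

The next lemma is a $C^m$ analogue of Michael's theorem. It needs no bound on the rank.

\begin{lem}\label{mich}
A bundle with closed nonempty fibers and $\cH^*=\cH$ has a section.
\end{lem}

\begin{proof}
Let $\bP$ be any selection on $E$, and let $\eps'>0$. For each $x$ choose $\delta(x)\le1$ and a selection on $E\cap B(x,\delta(x))$ with jet $P^x$ at $x$ and seminorm at most $\eps'$. Take $x_i,\theta_i$ from Lemma \ref{gauge}. Let $\bP_i$ be the local selection chosen at $x_i$, and put $\bP'=\sum\theta_i\bP_i$. This is a selection on $E$, because the fibers are cosets of submodules.

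If $x,y\in E$ are close enough, then for each $i$ either both lie in $B(x_i,\delta(x_i))$ or both lie outside the support of $\theta_i$. Summing over indices of the first kind, we have
\[
P'^x-P'^y=\sum_i\big(J_x(\theta_iP_i^y)-J_y(\theta_iP_i^y)\big)+\sum_iJ_x\big(\theta_i(P_i^x-P_i^y)\big).
\]
In the norm $|\cdot|_{x,|x-y|}$, this differs from $\sum\theta_i(x)(P_i^x-P_i^y)$ by $O(|x-y|)$, uniformly in $x,y$. Thus $\osc\bP'\le\eps'$. The jets of $\bP'$ are bounded, so also $\|\bP'\|<\infty$.

Now suppose that $\osc\bP<\eps$ and $\eps'\le\eps$. We may choose the $\delta(x)$ so small that $[\bP]\le\eps$ on each $E\cap B(x,\delta(x))$. We claim that then
\begin{equation}\label{step}
\|\bP'-\bP\|\le C\eps.
\end{equation}
Fix $x,y\in E$. The field $\bP_i-\bP$ vanishes at $x_i$ and has norm at most $2\eps$. By (E1), some function $G_i$ of $C^m$ norm at most $C\eps$ has the jets of this field at those of $x_i,x,y$ that lie in $B(x_i,\delta(x_i))$. Since $J_{x_i}G_i=0$, we have
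\[
\|\partial^\beta G_i(z)\|\le C\eps|z-x_i|^{m-|\beta|}\qquad(|\beta|\le m).
\]
By Lemma \ref{gauge}, $\sum\theta_iG_i$ has $C^m$ norm at most $C\eps$. Its jets at $x$ and $y$ are those of $\bP'-\bP$. Taylor's theorem gives \eqref{step}.

Iterating, we obtain selections $\bP^{(j)}$ of finite norm with $\osc\bP^{(j)}<2^{-j}$ and $\|\bP^{(j+1)}-\bP^{(j)}\|\le C2^{-j}$. Their limit is a selection of finite norm and oscillation $0$. By (E2) it comes from a section.
\end{proof}

Refinement may increase the rank, so we must control that increase. Choose ideals $I(x)$ as in the definition of rank, arbitrarily where $H(x)$ is empty. They form a real bundle; call its full refinement $(I^*(x))$.

\begin{lem}\label{rank}
If $\cH$ has rank at most $\ell$, then $\cH^*$ is a bundle of rank at most $gD^2\ell$, with ideals $I^*(x)$.
\end{lem}

\begin{proof}
Let $P,P_0,P_1\in H^*(x)$ and $Q\in\cP$. Take selections $\bP,\bP_0,\bP_1$ near $x$ through these jets, of seminorm at most $\eps$. By Taylor's theorem and the Leibniz rule, the selection $\bP+Q(\bP_1-\bP_0)$ has seminorm $O(\eps+\delta)$ on $E\cap B(x,\delta)$. So $P+Q\odot_x(P_1-P_0)\in H^*(x)$, and $\cH^*$ is a bundle. In particular, $I^*(x)$ is an ideal. Adding null fields times vectors shows that $H^*(x)+I^*(x)\otimes Y=H^*(x)$.

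Fix $x$ with $H^*(x)\ne\emptyset$. For $x\in S\subset E$ and $P\in I(x)$, let $p_S(P)\in[0,\infty]$ be the infimum of $[\bR]$ over null fields on $S$ with $R^x=P$. Write $p_\delta$ for $p_{E\cap B(x,\delta)}$. As $\delta\to0$, the $p_\delta$ decrease to a seminorm, possibly with infinite values, whose kernel is $I^*(x)$. So on a fixed complement $N$ of $I^*(x)$ in $I(x)$, we have $p_\delta\ge b|\cdot|_{x,1}$, with $b>0$ independent of $\delta$.

Let $\delta\le1$. By Theorem \ref{T4}, $p_\delta\le C\sup p_S$, where $x\in S\subset E\cap B(x,\delta)$ and $\#S\le2^{D+1}+1$. These $p_S$ are finite, hence continuous. Compactness of the unit sphere of $N$ and Lemma \ref{semi} give a set $S_\delta\subset E\cap B(x,\delta)$, containing $x$ and with at most $g$ points, such that
\begin{equation}\label{low}
p_{S_\delta}\ge b'|\cdot|_{x,1}\quad\text{on }N,
\end{equation}
with $b'>0$ independent of $\delta$. For small $\delta$, the fibers of $\cH$ over $S_\delta$ are nonempty. Choose $Z_\delta\subset Y$ of dimension at most $g\ell D$ such that $\vec I(y)\subset\cP(Z_\delta)+I(y)\otimes Y$ for $y\in S_\delta$.

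Let $P$ be a difference of two elements of $H^*(x)$. Then $p_{S_\delta}(\eta P)\to0$ as $\delta\to0$, uniformly over $\eta\in Z_\delta^\perp$ with $\|\eta\|\le1$. Also $p_{S_\delta}\to0$ uniformly on bounded subsets of $I^*(x)$. By \eqref{low}, $\dist(\eta P,I^*(x))\to0$ uniformly over such $\eta$.

By the Hahn--Banach theorem, the distance from the class of $P$ in $(\cP/I^*(x))\otimes Y$ to the subspace $(\cP/I^*(x))\otimes Z_\delta$ tends to $0$. That subspace has dimension at most $gD^2\ell$. Linear independence is an open condition, so at most $gD^2\ell$ such classes can be independent.
\end{proof}

\begin{lem}[Stabilization]\label{stab}
Let $\cH_0$ have rank at most $\ell$, and put $\cH_{j+1}=\cH_j^*$. Then every $\cH_j$ has rank at most $\ell^*=(gD^2)^{2D+3}\ell$, and $\cH_j$ is constant for $j\ge l_*$, where $l_*\le C(m,n)(\ell+1)$.
\end{lem}

\begin{proof}
We first put the argument of \cite{G,BMP,F2} in abstract form. Suppose the fibers of a sequence of successive full refinements are assigned integers $0\le\Delta_j(x)<\Delta$ such that:
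\begin{itemize}
\item $\Delta_{j+1}(x)\le\Delta_j(y)$ for all $y$ in a neighborhood of $x$;
\item $\Delta_{j+1}(x)=\Delta_j(x)$ only if $H_{j+1}(x)=H_j(x)$.
\end{itemize}
We claim that $\Delta_{2i+1}(x)\ge\Delta-i$ implies $H_j(x)=H_{2i+1}(x)$ for all $j\ge2i+1$. This is vacuous for $i=0$. Assume it for $i$, and let $\Delta_{2i+3}(x)\ge\Delta-i-1$. Then $\Delta_{2i+2}(y)\ge\Delta-i-1$ for $y$ near $x$. If $H_{2i+1}(y)\ne H_{2i+2}(y)$ for such a $y$, then $\Delta_{2i+1}(y)\ge\Delta-i$, contradicting the claim for $i$. So $\cH_{2i+1}=\cH_{2i+2}$ near $x$. Refinement is local, and the claim for $i+1$ follows. Taking $i=\Delta$, we see that the sequence is constant for $j\ge2\Delta+1$.

Apply this first to the refinements $I_j$ of the real bundle of ideals, with $\Delta_j(x)=\dim I_j(x)$. The first condition holds because each element of $I_{j+1}(x)$ is a limit of elements of $I_j(y)$ as $y\to x$. So $I_j$ is a fixed bundle $I$ for $j\ge j_0=2D+3$.

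By Lemma \ref{rank}, $\cH_j$ has rank at most $\ell^*$ for $j\le j_0$. From then on the ideals stay fixed and the fibers decrease, so the bound persists.

For $j\ge j_0$, put $\Delta_j(x)=0$ if $H_j(x)$ is empty, and otherwise
\[
\Delta_j(x)=1+(\ell^*+1)\dim I(x)+\dim\big(\vec I_j(x)/(I(x)\otimes Y)\big).
\]
The second condition is clear. For the first, suppose $H_{j+1}(x)\ne\emptyset$. For $y$ near $x$ we have $H_j(y)\ne\emptyset$ and $\dim I(y)\ge\dim I(x)$. Strict inequality gives $\Delta_j(y)\ge\Delta_{j+1}(x)$.

Along a sequence $y\to x$ with $\dim I(y)=\dim I(x)$, the spaces $I(y)$ converge to $I(x)$. Jets of $\vec I_{j+1}(x)$ that are independent modulo $I(x)\otimes Y$ are limits of jets of $\vec I_j(y)$, and these are eventually independent modulo $I(y)\otimes Y$. So the first condition holds in this case too. We may take $l_*=j_0+2(\ell^*+1)(D+1)+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
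Take $k^\#=2^{(\ell^*+1)\kappa}$. By (R) and Lemma \ref{stab}, the iterated Glaeser refinements are the iterated full refinements, and they are constant from the $l_*$-th on. Fibers of finite rank are closed, so Lemma \ref{mich} gives (a) and the sufficiency in (b). By Taylor's theorem, a section of a bundle is a section of its refinement. This gives the necessity.
\end{proof}

\section{Lower Bounds for the Finiteness Constant}\label{s6}

In this section we prove Theorem \ref{T3}. Here $\omega(t)=\min(t,1)$, and $\eps$ is a small parameter on which the constants do not depend.

Let $h\ge0$. On the cube $\{0,1\}^h$ put $u_i(\sigma)=\sigma_1\cdots\sigma_{i-1}$ for $1\le i\le h+1$. Sort the square-free monomials by their first missing variable. This shows that each vector-valued function $v$ on the cube has a unique expansion
\begin{equation}\label{exp}
v=\sum_{i=1}^{h+1}u_iv_i,\qquad v_i\text{ depending only on the }\sigma_j\text{ with }j>i.
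\end{equation}
Here $\max|v_i|\le C\max|v|$, and $v_{h+1}=\sum_\sigma\mu_\sigma v(\sigma)$ with $\mu_\sigma=\pm1$. The same holds, with $\frac12\le|\mu_\sigma|\le2$, if the $u_i$ are replaced by functions within $\eps$ of them. So do the next two facts.

Let $0<\delta_i\le\eps\delta_{i+1}$ for $1\le i\le h$, and put $t_\sigma=\sum_{i\le h}\sigma_i\delta_i$.
\begin{itemize}
\item[(C1)] A function of the $\sigma_j$, $j>i$, that is bounded by $\delta_i$ has Lipschitz constant at most $C\eps$ as a function of $t_\sigma$.
\item[(C2)] If $v$ has Lipschitz constant $\lambda$, then $\sum_\sigma\mu_\sigma u_i(\sigma)v(t_\sigma)$ is within $C\lambda\delta_i$ of $0$ for $i\le h$, and of $v(0)$ for $i=h+1$.
\end{itemize}
To see (C2), set $\sigma_j=0$ for $j\le i$ in the argument of $v$, and use the uniqueness in \eqref{exp}.

Now let $h\ge1$ and $\delta_i=\eps^{h+1-i}$. Consider the hyperplanes
\[
\Lambda_\sigma=\Big\{z\in\R^h:\sum_{i\le h}u_i(\sigma)z_i/\delta_i=u_{h+1}(\sigma)\Big\}.
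\]

\begin{lem}\label{lip}
Every map $t_\sigma\mapsto z_\sigma\in\Lambda_\sigma$ has Lipschitz constant at least $c$. If any one $\sigma$ is omitted, there is such a map with maximum norm and Lipschitz constant at most $C\eps$.
\end{lem}

\begin{proof}
Multiply the equations by $\mu_\sigma$ and add. By (C2), the Lipschitz constant $\lambda$ satisfies $1\le C\lambda$.

If one $\sigma$ is omitted, change the right side there by $\pm1$ so that its expansion \eqref{exp} has $v_{h+1}=0$. Put $z_\sigma=(\delta_iv_i(\sigma))_{i\le h}$ and use (C1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Take $h=\ell+1$ and $Y=\R^h$. At the point $(t_\sigma,0)\in\R^n$ impose the constraint $\{\hat x_n^mz:z\in\Lambda_\sigma\}$. Since $m=0$ or $n\ge2$, this is a coset of a submodule, of dimension $\ell$. The norm of a field $(\hat x_n^mz_\sigma)$ is comparable to the larger of the maximum norm and the Lipschitz constant of $(z_\sigma)$.

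By Lemma \ref{lip} and (E1), the problem is solvable with norm $C\eps$ on each proper subset of these $2^{\ell+1}$ points. On the whole set every solution has norm at least $c$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
Take $h=\ell\,2^{p-1}+1$ and $Y=\R^h$ with the Euclidean norm. Keep $t_\sigma$ and $\Lambda_\sigma$. We replace each $t_\sigma$ by a cluster of constraints on values whose joint effect is to put one $m$-th order derivative near $\Lambda_\sigma$. Put $\xi=\delta_1$ and $\eps'=\eps\xi$.

\emph{Construction.} Write points as $(t,x')\in\R\times\R^{n-1}$. The homogeneous polynomials of degree $m$ in $x'$ form a space of dimension $p$; fix an inner product on it. There are points $w_1,\dots,w_p$ with $\frac12<|w_j|<2$, and an orthonormal basis $q_1,\dots,q_p$, such that the numbers $b_i=q_i(w_i)$ are positive and
\[
q_i(w_j)=0\ \ (j<i),\qquad|q_i(w_j)/b_i-1|<\eps'\ \ (j>i),\qquad b_{i+1}\le\eps'b_i.
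\]
Indeed, choose each $w_{j+1}$ very close to $w_j$, so that evaluation at $w_{j+1}$ is independent of the earlier evaluations. This is possible because no nonzero polynomial vanishes on an open set. Then apply the Gram--Schmidt process to the evaluation functionals.

For $\nu\in\{0,1\}^{p-1}$, let $w(\nu)=w_j$, where $j$ is the largest index with $u_j(\nu)=1$. The functions $\tilde u_i(\nu)=q_i(w(\nu))/b_i$ are within $\eps'$ of the $u_i$. We use \eqref{exp}, (C1) and (C2) on this second cube, with the functions $\tilde u_i$, the parameter $\eps'$, and the scales $\delta_i'=\xi b_p/b_i$. Call the resulting weights $\mu'_\nu$ and the resulting points $t_\nu'$. Put $t_{\sigma\nu}=t_\sigma+t'_\nu$.

Write $\Lambda_\sigma=a_\sigma+\bigoplus_\nu Z_{\sigma\nu}$, with $a_\sigma$ and the $\ell$-dimensional subspaces $Z_{\sigma\nu}$ mutually orthogonal. Put
\[
\Lambda_{\sigma\nu}=\frac{b_p}{\mu'_\nu}\big(2^{1-p}a_\sigma+Z_{\sigma\nu}\big),\qquad\text{so that}\qquad\sum_\nu\mu'_\nu\Lambda_{\sigma\nu}=b_p\Lambda_\sigma.
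\]
Let $0<\zeta\le\xi b_p$ be small. The set $E$ consists of the points $(t_{\sigma\nu},j\zeta w(\nu))$ with $0\le j\le m$. We require $F=0$ at the points with $j<m$, and $F\in m!\,\zeta^m\Lambda_{\sigma\nu}$ at the point with $j=m$.

\emph{Every solution on $E$ has norm at least $c$.} Let $F$ be a solution of norm $\lambda$. Let $\sum_iq_i(x')G_i(t)$ be the part of degree $m$ of the Taylor polynomial of $F(t,\cdot)$ at $0$. The $G_i$ have Lipschitz constant at most $C\lambda$. Taking the $m$-th difference with step $\zeta w(\nu)$, we find
\[
\dist\Big(\sum_i\tilde u_i(\nu)\,b_i\,G_i(t_{\sigma\nu}),\ \Lambda_{\sigma\nu}\Big)\le C\lambda\zeta.
\]
Multiply by $\mu'_\nu/b_p$ and sum over $\nu$. By (C2), $\dist(G_p(t_\sigma),\Lambda_\sigma)\le C\lambda\xi$. The points $t_\sigma$ are at least $\xi/2$ apart. So the points of $\Lambda_\sigma$ nearest to $G_p(t_\sigma)$ define a map with Lipschitz constant at most $C\lambda$. Lemma \ref{lip} gives $\lambda\ge c$.

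\emph{Every set of fewer than $2^h$ points has a solution of norm $C\eps$.} Such a set misses all the points belonging to some $\sigma$. For the other $\sigma$, take $z_\sigma$ from Lemma \ref{lip}. By orthogonality, there are $v_\sigma(\nu)\in\Lambda_{\sigma\nu}$ with
\[
\sum_\nu\mu'_\nu v_\sigma(\nu)=b_pz_\sigma,\qquad|v_\sigma(\nu)|\le Cb_p.
\]
Write the expansion \eqref{exp} of $v_\sigma$ as $\sum_i\tilde u_i(\nu)b_iG_i(t_{\sigma\nu})$. Then $G_p(t_{\sigma\nu})=z_\sigma$, and $|G_i|\le C\delta_i'/\xi\le C\eps'$ for $i<p$.

Each $G_i$ has Lipschitz constant at most $C\eps'/\xi=C\eps$. For $i=p$ this follows from Lemma \ref{lip}. For $i<p$ it follows from (C1) within a cluster, and from the separation of the $t_\sigma$ between clusters. Hence the polynomials $G_{\sigma\nu}=\sum_iq_i(x')G_i(t_{\sigma\nu})$ form a field of norm at most $C\eps$ on the points $(t_{\sigma\nu},0)$.

To all $m+1$ points $(t_{\sigma\nu},j\zeta w(\nu))$ assign the same polynomial
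\[
G_{\sigma\nu}+v_\sigma(\nu)\Big(\prod_{i=0}^{m-1}(r-i\zeta)-r^m\Big),\qquad r=\frac{\langle x',w(\nu)\rangle}{|w(\nu)|^2}.
\]
It has the required values, because $G_{\sigma\nu}(w(\nu))=v_\sigma(\nu)$. As $\zeta\to0$, the norm of this field tends to the norm of the preceding one. Fix $\zeta$ small enough for every choice of the omitted $\sigma$, and apply (E1). Letting $\eps\to0$ shows that $k^\#\ge2^h$.
\end{proof}

\section{Solutions to Problem \ref{prob} for $X=C^{m,\omega}(\R^n,Y)$ and $X=C^m(\R^n,Y)$}\label{s7}

Assume that $\dim\ker f(x)\le\ell$ for all $x\in E$. This covers families of Fredholm operators with kernels of bounded dimension, and finite systems of bounded corank in any number of unknowns. No regularity of $f$ or $\phi$ in $x$ is needed. Equation \eqref{eqn} says that $J_xF$ lies in
\[
H(x)=\{P\in\cP(Y):f(x)P(x)=\phi(x)\},
\]
which is empty or a coset of a submodule, of rank at most $\ell$.

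Let $\omega$ be regular. By Theorem \ref{T4} and (E1), equation \eqref{eqn} has a solution in $C^{m,\omega}(\R^n,Y)$ if and only if
\[
\sup_{S\subset E,\ \#S\le2^{(\ell+1)\kappa}}\ \inf\big\{\|\bP\|:\bP\text{ is a field on $S$ with }P^x\in H(x)\big\}
\]
is finite. This supremum is comparable to the infimum of the norms of the solutions, with constants depending only on $m,n,\ell$.

Let $E$ be compact. By Theorem \ref{T2}, equation \eqref{eqn} has a solution in $C^m(\R^n,Y)$ if and only if no fiber of $(H(x))_{x\in E}$ is empty after $l_*$ Glaeser refinements. Neither $l_*$ nor the number of points used in a refinement depends on $Y$.

\end{document}
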